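\documentclass[prd,amsmath,notitlepage,onecolumn,12pt,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pbh}{$\Phi$BH}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\pad}{\partial}
\newcommand{\lb}{\underline{\ell}}
\newcommand{\tb}{\underline{\theta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tf}{t_{\mathrm f}}
\newcommand{\rf}{r_{\mathrm f}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exotic from Birth: Buchdahl's Conditions and Horizon Formation with and without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A physical black hole has an apparent horizon that forms in a finite time of a distant observer. Series expansions in spherical symmetry indicate that it breaks at least two of Buchdahl's four conditions at formation, and all four afterwards. We prove that a smooth horizon breaks all four at formation too, and that they already fail before the horizon appears. The proof uses neither an expansion nor spherical symmetry, and gives a sharp lower bound on the divergence of the negative energy density in the frame of the time slices. In spherical symmetry we also correct the accepted list $k=0,1$ of near-horizon exponents. Smooth horizons of finite order $n$ have $k=1-1/n$, each of these values occurs, and $k=1$ never does. Generic formation has $k=1/2$ and nonzero surface gravity, and is preceded by a universal self-similar density profile.
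\end{abstract}

\maketitle

\section{Introduction}

Buchdahl's theorem \cite{B:59} began as a statement about stars: a static sphere of ordinary matter has $2M/r\leqslant 8/9$. Andr\'easson later obtained a sharp bound from a single inequality between the pressures and the density \cite{A:08}. Today the hypotheses are used as often as the conclusion, because proposed black hole mimickers are sorted by which of them they abandon \cite{CP:19}.

Soranidis and Terno \cite{ST:25} applied the same test to black holes. They considered physical black holes (\pbh{}s), whose apparent horizon is present at a finite time $t$ of a distant observer \cite{MMT:22}. Such horizons violate the null energy condition (NEC) \cite{BMMT:19}, as the classical theorem on the invisibility of trapped surfaces suggests \cite{HE:73}. In spherical symmetry they are classified by the power $f^k$, with $f=1-2M/r$, at which the rescaled components of the energy-momentum tensor (EMT) behave near the horizon. The accepted values are $k=0$ and $k=1$ \cite{T:20}. A \pbh\ is thought to be born with $k=1$ and zero surface gravity, and to pass at once to $k=0$ \cite{MT:21,MT:22}. On this basis Ref.~\cite{ST:25} found that at least two of Buchdahl's four conditions fail at birth and that all four fail later. Andr\'easson's condition was found to hold at birth and was left undecided afterwards.

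We go further in three ways. Theorem~\ref{t:main} shows that all four conditions fail near every smooth horizon that a time slice reaches, with or without symmetry, and that Andr\'easson's condition fails whenever its constant exceeds one. Theorem~\ref{t:class} replaces the spherical classification. Theorem~\ref{t:form} determines how a generic spherical \pbh\ forms.

Several ingredients are borrowed. Schwarzschild time is the Kodama time of Refs.~\cite{K:80,AV:10}, and Bengtsson and Senovilla followed its level sets through the apparent horizon \cite{BS:11}. Its non-spherical counterpart is the polar slicing of Bardeen and Piran \cite{BP:83}. Preserving the sign of a mean curvature by the maximum principle is standard for geometric flows \cite{H:84}, including flows towards marginally trapped surfaces \cite{RS:22}; we use a local, quantitative form of that argument. Terno \cite{T:20} wrote down the formal leading terms for $0<k<1$ before discarding them. He also questioned the relevance of $k=1$, and sketched a NEC-violating region that precedes formation.

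\section{Collapse and its clocks}

We set $G=c=1$ and define the total EMT by $G_{\mu\nu}=8\pi T_{\mu\nu}$, with no assumption about its origin. Let $\rho$, $p$, $p_\|$ and $\phi$ be the energy density, radial pressure, tangential pressure and outgoing flux. With the labels of Ref.~\cite{ST:25}, the conditions to be tested are
\begin{itemize}
\item[I:] $\rho\geqslant0$ and $p\geqslant0$;
\item[II:] the matter is one perfect fluid, so that $p=p_\|$ and $\phi=0$;
\item[B$_1$:] $p\geqslant p_\|$;
\item[B$_2$:] $\rho$ decreases outwards;
\item[A:] $p+2p_\|\leqslant K\rho$, with a constant $K>0$.
\end{itemize}
The first four are Buchdahl's and the last is Andr\'easson's. As in Ref.~\cite{ST:25}, they refer to observers at rest in the slices of constant $t$. We therefore begin with the slices.

In spherical symmetry the metric of a black hole can be written as
\be
\mathsf{g}=-e^{2h_+}f\,dv^2+2e^{h_+}dv\,dr+r^2d\Omega_2,\qquad f=1-2M/r. \label{vr}
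\ee
We take $f(v,r)$ and $h_+(v,r)$ to be smooth for $0<r\leqslant R$. This is stronger than finiteness of the curvature scalars, but regular expansions in this chart are what Refs.~\cite{ST:25,MT:22} use for black holes of both classes. The distant observer sits at $r=R$, where $f>0$. There we normalise $h_+=0$ and put $t=v$. If the region beyond $R$ is empty, $t$ is the usual time at infinity.

The slice $\Sigma_t$ is the integral curve of
\be
Z\defeq\nabla r=e^{-h_+}\pad_v+f\pad_r \label{Z}
\ee
through $(v,r)=(t,R)$, followed inwards while $f>0$. It \emph{ends on the horizon} if it arrives at an event $q=(v_q,r_g)$ with $f(q)=0$. The existence of such a slice is the defining property of a \pbh. The field $Z$ is smooth and does not vanish at $q$. Hence $q$ is reached at a finite value of the flow parameter $s$, and the curve continues smoothly through it.

The construction has a direct analogue without symmetry. In a smooth spacetime, let $\Sigma$ be a hypersurface foliated by spacelike two-surfaces $S_s$, $0\leqslant s\leqslant s_0$, with everything smooth up to $s=0$. Let $\ell$ and $\lb$ be the outgoing and ingoing future null normals of the leaves, with $\ell\cdot\lb=-1$ and expansions $\theta$ and $\tb$. We assume $\tb<0$, as is appropriate for a black hole. Choose any smooth function $r>0$ on $\Sigma$, scale the normals so that $\tb=-2/r$, and set
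\be
f\defeq r\theta,\qquad Z\defeq\ell-\tfrac12f\lb,\qquad U\defeq\ell+\tfrac12f\lb. \label{ZU}
\ee
Then $Z\cdot Z=f=-U\cdot U$ and $Z\cdot U=0$. The mean curvature vector of a leaf is $-2Z/r$. The expansion along $U$ vanishes, so $U$ generalises the Kodama vector \cite{An:07}.

We call $\Sigma$ a \emph{polar slice} if the normal velocity of its leaves is
\be
\pad_s=\psi Z,\qquad \psi>0. \label{polar}
\ee
Such a slice is obtained by moving the observer's surface inwards along its mean curvature vector. It \emph{meets a horizon} at $q\in S_0$ if $f>0$ for $s>0$ and $f(q)=0$. This includes the case where $S_0$ is marginally trapped, but one marginal point is enough.

For the metric \eqref{vr}, take $\ell=e^{-h_+}\pad_v+\frac12f\pad_r$ and $\lb=-\pad_r$. The two definitions of $f$ and $Z$ then agree, and $\Sigma_t$ is polar with $\psi=1$. Examples without symmetry are obtained by replacing $d\Omega_2$ with any family of metrics $\gamma_{AB}(v,r,y)$ that has the same area element. This changes the curvature and the shear, but not the expansions or the slices.

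Where $f>0$, the rest frame of the slice is $e_0=U/\sqrt f$, $e_1=Z/\sqrt f$; it does not depend on the choice of $r$. We have $\rho=T(e_0,e_0)$, $p=T(e_1,e_1)$ and $\phi=-T(e_0,e_1)$, while $2p_\|$ is the trace of $T$ on the leaf. Substituting Eq.~\eqref{ZU} gives
\be
\begin{gathered}
p=\rho-2T(\ell,\lb),\qquad \phi=-\rho+T(\ell,\lb)+\tfrac12fT(\lb,\lb),\\
T(\ell,\ell)=f\big[\rho-T(\ell,\lb)-\tfrac14fT(\lb,\lb)\big].
\end{gathered} \label{alg}
\ee
The trace of the Einstein equations gives
\be
p+2p_\|-K\rho=(1-K)\rho-\mathcal{R}/8\pi, \label{trace}
\ee
where $\mathcal R$ is the Ricci scalar. The functions $T(\ell,\lb)$, $T(\lb,\lb)$, $p_\|$ and $\mathcal R$ are smooth up to the horizon. All five conditions are therefore controlled by $\rho$.

\section{Exotic nature of horizons}

Let a polar slice meet a horizon at $q$. Take coordinates $y$ on $S_0$ centred at $q$ and carry them along $\pad_s$. For any small disc $D=\{|y|\leqslant\delta\}$ define
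\be
\mu(s)\defeq\max_{y\in D}\big(-8\pi r\psi\rho\big)(s,y),\qquad 0<s\leqslant s_0.
\ee

\begin{theorem}\label{t:main}
There are constants $C$ and $C'$ such that, for $0<s\leqslant s_0$,
\be
\int_s^{s_0}\mu(s')\,ds'\;\geqslant\;\ln\frac1{f(s,0)}-C\;\geqslant\;\ln\frac{s_0}{s}-C'. \label{log}
\ee
For every $N>0$, every neighbourhood of $q$ contains a point of the slice at which
\be
\rho<-N,\quad p<-N,\quad \phi>N,\quad p-p_\|<-N,\quad e_1(\rho)>0,\quad T(\ell,\ell)<0. \label{all}
\ee
Thus {\rm I, II, B$_1$, B$_2$} and the NEC fail at the same point. For any given $K>1$, condition {\rm A} fails there too once $N$ is large. If the slice belongs to a smooth family of polar slices, then for each $N$ all sufficiently close members of the family contain such a point, including those that meet no horizon.
\end{theorem}

\begin{proof}
Under a normal variation $X=A\ell-B\lb$ the outgoing expansion obeys the pointwise identity (Ref.~\cite{BF:07}, Eq.~(2.23))
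\be
\begin{split}
\delta_X\theta={}&\kappa_X\theta-\Delta B+2\omega\cdot\nabla B
-B\big[|\omega|^2-\operatorname{div}\omega-\tfrac12\mathcal R_S+G(\ell,\lb)-\theta\tb\big]\\
&-A\big[|\sigma|^2+G(\ell,\ell)+\tfrac12\theta^2\big].
\end{split} \label{var}
\ee
Here $\Delta$, $\nabla$ and $\mathcal R_S$ are the Laplacian, gradient and scalar curvature of the leaf, $\sigma$ is the shear of $\ell$, and $\kappa_X$ and $\omega$ are components of the normal connection. All are smooth up to $s=0$.

Put $A=\psi$, $B=\psi f/2$ and $\theta=f/r$, and eliminate $G(\ell,\ell)=8\pi T(\ell,\ell)$ by Eq.~\eqref{alg}. Every term except the shear then contains $f$ or one of its derivatives. Multiplying by $r$ gives
\be
(\pad_s+\mathcal L)f=-r\psi|\sigma|^2-8\pi r\psi\rho f,\qquad
\mathcal L\defeq\tfrac12r\psi\Delta+b^A\pad_A+c, \label{pde}
\ee
with $b^A$ and $c$ smooth on $[0,s_0]\times D$. Since $f>0$ for $s>0$, it follows that
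\be
(\pad_s+\mathcal L-\mu)f\leqslant0. \label{super}
\ee
This inequality is parabolic in the inward direction, that of decreasing $s$.

We construct a lower barrier. Let $\zeta=\delta^2-|y|^2$. Uniform ellipticity gives constants $c_1,c_2>0$ such that, on $[0,s_0]\times D$,
\be
\mathcal L\zeta^2\geqslant c_1|y|^2-c_2\zeta=c_1\delta^2-(c_1+c_2)\zeta\geqslant-\lambda\zeta^2,
\qquad \lambda\defeq\frac{(c_1+c_2)^2}{4c_1\delta^2}.
\ee
Hence
\be
W\defeq\eta\,\zeta^2\exp\Big(-\int_s^{s_0}(\lambda+\mu)\,ds'\Big)
\ee
satisfies $(\pad_s+\mathcal L-\mu)W\geqslant0$. It vanishes on $|y|=\delta$, and $W\leqslant f$ at $s=s_0$ if $\eta>0$ is small. On each cylinder $[s_1,s_0]\times D$ with $s_1>0$ the function $\mu$ is continuous and bounded. The weak maximum principle \cite{E:10}, with time variable $s_0-s$, therefore gives $f\geqslant W$. At $y=0$ this is the first inequality in Eq.~\eqref{log}. The second follows from $f(s,0)=\cO(s)$.

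In particular, $\rho$ is unbounded below on $(0,s_0]\times D$. Take $N'$ so large that $\rho>-N'$ on $\{s_0\}\times D$, and a point $(s_1,y_1)$ where $\rho<-N'$. Let $s_2>s_1$ be the first value with $\rho(s_2,y_1)=-N'$. By the mean value theorem, some point between them has both $\rho<-N'$ and $\pad_s\rho>0$. Since $\pad_s=\psi\sqrt f\,e_1$, it has $e_1(\rho)>0$. For large $N'$, Eq.~\eqref{alg} gives the other inequalities in Eq.~\eqref{all}, and Eq.~\eqref{trace} gives the claim about A. We may shrink $\delta$ and $s_0$ at will, so these points accumulate at $q$.

Finally, the inequalities are strict and hold at a point with $f>0$. They persist under small smooth changes of the slice.
\end{proof}

The bound \eqref{log} is sharp. We shall see that every smooth $k=0$ solution saturates both inequalities up to additive constants. The threshold $K=1$ is sharp as well. By Eq.~\eqref{trace}, condition A with $K=1$ says exactly that $\mathcal R\geqslant0$, which holds in the evaporating Vaidya metric.

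The divergence of $\rho$ belongs to the frame of the slices, and the EMT is finite in any smooth frame. The inequality $T(\ell,\ell)<0$ is independent of the frame. It also excludes a perfect fluid of non-negative proper density and pressure that moves relative to the slices.

\section{Exotic nature of formation}

Theorem~\ref{t:main} leaves no room for the $k=1$ solution, whose density is finite. To find what replaces it, we return to the metric \eqref{vr}.

Let $\Sigma_t$ end at $q$, where we set $s=0$, and write $x\defeq r-r_g$. Along the slice $dx/ds=f$, so the constraint $dM/dr=4\pi r^2\rho$ becomes
\be
8\pi r\rho=\frac{2M}{r^2}-\frac1f\frac{df}{ds}. \label{ode}
\ee
The flow of $Z$ crosses $r=R$ transversally, and so extends $t$ smoothly to a neighbourhood of $q$, with $Z(t)=0$ and $dt\neq0$. As $\pad_r$ is nowhere parallel to $Z$, the derivative $\pad_rt$ keeps the negative sign it has at $R$. Therefore
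\be
\beta\,dt=e^{h_+}f\,dv-dr,\qquad \beta\defeq-1/\pad_rt>0, \label{beta}
\ee
with $\beta$ smooth. In the Schwarzschild form $-e^{2h}f\,dt^2+dr^2/f+r^2d\Omega_2$ of the metric, this means $e^hf=\beta$. The class $k$ is defined by the scaling of $f\rho$, $fp$ and $f\phi$ as $f^k$.

Define the \emph{order} $n$ of $q$ as the order of the zero of $v\mapsto f(v,r_g)$ at $v_q$.

\begin{theorem}\label{t:class}
No horizon event of the smooth metric \eqref{vr} at which a slice ends has $k=1$. If its order $n$ is finite, then $\alpha\defeq e^{-nh_+}\pad_v^nf/n!\,|_q$ is positive and, as $x\to0^+$ on the slice,
\be
f\sim\alpha^{\frac1{n+1}}\big[(n+1)x\big]^{\frac n{n+1}},\qquad
h=-\frac n{n+1}\ln x+\cO(1), \label{fh}
\ee
\be
\rho\sim p\sim-\phi\sim-\frac n{8\pi r_g}\Big[\frac{\alpha}{(n+1)x}\Big]^{\frac1{n+1}}. \label{rhon}
\ee
Thus $k=1-1/n$. Every integer $n\geqslant1$ occurs, and can persist over an interval of $t$.
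\end{theorem}

\begin{proof}
A $k=1$ solution has bounded $\rho$, and hence $f=\cO(x)$. Then $s=\int dx/f$ diverges at the horizon, whereas $q$ lies at finite $s$.

Now let $n$ be finite. On the integral curve through $q$ we have $v-v_q=e^{-h_+(q)}s+\cO(s^2)$ and
\be
\frac{dx}{ds}=f=f\big(v(s),r_g\big)+\chi(s)\,x,\qquad x(0)=0,
\ee
with $\chi$ smooth. This is a linear equation for $x$ with source $\alpha s^n(1+\cO(s))$. Solving it and using Eq.~\eqref{ode}, we obtain
\be
x=\frac{\alpha s^{n+1}}{n+1}\big(1+\cO(s)\big),\qquad f=\alpha s^n\big(1+\cO(s)\big),\qquad
\rho=-\frac n{8\pi r_gs}+\cO(1). \label{sn}
\ee
The remainders are smooth in $s$, and the formula for $\rho$ holds on either side of $q$ wherever $f>0$. Positivity of $f$ for $s>0$ gives $\alpha>0$. Eliminating $s$ and using Eqs.~\eqref{alg} and \eqref{beta} gives Eqs.~\eqref{fh} and \eqref{rhon}. To leading order, $f\rho\propto s^{n-1}\propto f^{1-1/n}$.

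For the last claim take
\be
f=\big(1-m(v)/r\big)^n,\qquad h_+=0,\qquad 0<m<R,\qquad m'<0. \label{ex}
\ee
Every event on $r=m(v)$ has order $n$. Along the integral curve that leaves it, $d(r-m)/dv=f-m'$, so $r>m$ at all later $v$. Then $r$ grows and $m$ falls, so $f$ increases and the curve reaches $R$ at a finite time $t$. This time depends continuously and injectively on the starting event, and thus fills an interval.
\end{proof}

For $n=1$ we recover the known $k=0$ solutions \cite{BMMT:19}. Equation~\eqref{sn} gives $\mu=1/s+\cO(1)$ for them, which proves that Eq.~\eqref{log} is sharp. For every finite $n$, the four Buchdahl conditions fail on a whole interval outside $r_g$. Close enough to $r_g$, condition A holds if $K<1$ and fails if $K>1$. The higher-order terms that left it undecided in Ref.~\cite{ST:25} matter only at $K=1$.

For $n=2$, Eq.~\eqref{ex} is the extremal Bonnor--Vaidya metric \cite{BV:70}. It has finite curvature at the horizon and $k=1/2$, so the list $k=0,1$ is incomplete even under the weaker regularity requirement of Ref.~\cite{ST:25}. Appendix A3 of Ref.~\cite{T:20} excludes $0<k<1$ because differentiating $f^k$ at fixed $v$ produces the divergent factor $f^{k-1}$. In the examples \eqref{ex} that factor is compensated by the vanishing of $\pad_rf$. They also show that $\pad_rf=0$ at the horizon (the condition $w_1=1$ of Ref.~\cite{ST:25}) does not imply $k=1$.

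We now turn to the first slice that reaches the horizon. Call $\Sigma_t$ \emph{horizonless} if it extends to $r\to0$ with $f>0$. It is then a spacelike graph $v=V(t,r)$. Call $q$ a \emph{formation event} if $\Sigma_{\tf}$ ends at $q$ and all slightly earlier slices are horizonless. It has been argued from conformal diagrams that evaporating black holes form at finite $t$ \cite{MT:22}. The following statement makes this precise.

\begin{proposition}\label{p:vis}
Let $\Sigma_{t_0}$ be horizonless. Suppose that a sphere with $f\leqslant0$ in its future sends a causal signal through $0<r\leqslant R$ that reaches the observer at $t_1$. Then some $\Sigma_t$ with $t_0<t\leqslant t_1$ ends on the horizon. If $f$ and $h_+$ extend smoothly to $r=0$ with $f(v,0)=1$, there is a formation event.
\end{proposition}

\begin{proof}
While $f>0$, a slice with $t>t_0$ is a graph with $V$ increasing in $r$ and $V(t_0,r)<V(t,r)\leqslant t$. If the graph stops at some $r_g>0$, then $V$ has a finite limit there and $f$ must vanish. So each such slice either is horizonless or ends on the horizon.

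A future causal curve can cross a spacelike graph only from $v<V$ to $v>V$. In particular $t_1>t_0$. Suppose that all slices with $t_0\leqslant t\leqslant t_1$ are horizonless. By continuity in $t$ they fill the region $V(t_0,r)\leqslant v\leqslant V(t_1,r)$, so $f>0$ there. The emitting sphere then has $v>V(t_1,r)$, and its signal cannot arrive on $\Sigma_{t_1}$. This is a contradiction.

With a regular centre, a horizonless slice reaches $r=0$ transversally and has $f$ bounded away from zero. Being horizonless is then an open condition on $t$. The other times in $[t_0,t_1]$ form a nonempty compact set, whose least element is $\tf$.
\end{proof}

At a horizon event, $\kappa\defeq\frac12\pad_rf$ is the Kodama--Hayward surface gravity \cite{Ha:98}. We call the metric \emph{nondegenerate} in a region if $\pad_rf\,\pad_v^2f\neq0$ at every point of that region where $f=\pad_vf=0$.

\begin{theorem}\label{t:form}
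Let $q$ be a formation event at time $\tf$ and radius $\rf$.

{\rm (a)} Its order is even or infinite, and $\kappa\geqslant0$. All four Buchdahl conditions fail on every slice sufficiently close to $\Sigma_{\tf}$. If the order is finite, then for each $K\neq1$ condition {\rm A} fails on all slices shortly before $\tf$.

{\rm (b)} In any compact region with $r>0$, nondegenerate metrics are open and dense among the smooth metrics \eqref{vr}. At a formation event in such a region they have $n=2$, $k=1/2$ and $\kappa>0$.

{\rm (c)} Suppose that $n=2$ and $\kappa>0$, and evaluate $\alpha$, $\beta$ and $\kappa$ at $q$. As $t\to\tf^-$, the minimum of $f$ on $\Sigma_t$ near $q$ is
\be
\epsilon(t)=2\beta\kappa\,(\tf-t)+\cO\big((\tf-t)^2\big). \label{eps}
\ee
If it is attained at $r_*(t)$, then on bounded ranges of a parameter $z$,
\be
r-r_*=\sqrt{\frac{\epsilon^3}{\alpha}}\Big(z+\frac{z^3}3\Big)\big(1+\cO(\sqrt\epsilon)\big),\qquad
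\rho=-\frac1{4\pi\rf}\sqrt{\frac\alpha\epsilon}\,\frac z{1+z^2}+\cO(1). \label{prof}
\ee
For $t$ slightly above $\tf$ the slice ends on a $k=0$ horizon, where $-f\rho$ tends to
\be
\Upsilon^2(t)\sim\frac{\sqrt{2\alpha\beta\kappa\,(t-\tf)}}{4\pi\rf}. \label{ups}
\ee
\end{theorem}

\begin{proof}
Use $(t,s)$ as coordinates near $q$, with $Z=\pad_s$ and $s=0$ on the line $v=v_q$, and write $f=F(t,s)$. On that line Eq.~\eqref{beta} gives $dr=-\beta\,dt$, so $\pad_tF(q)=-2\beta\kappa$.

(a) Points with $t<\tf$ lie on horizonless slices, so $F>0$ there. Hence $\kappa\geqslant0$, and $F(\tf,s)\geqslant0$ for both signs of $s$. By Eq.~\eqref{sn}, a finite order must be even. The claim about the four conditions, and about A for $K>1$, is the last part of Theorem~\ref{t:main}. For finite even $n$, Eq.~\eqref{sn} also gives $\rho(\tf,s)\to+\infty$ as $s\to0^-$. By Eq.~\eqref{trace}, condition A with $K<1$ fails strictly at some small $s<0$. By continuity it fails at the same $s$ on slightly earlier slices.

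(b) Nondegeneracy says that $(f,\pad_vf,\pad_rf\,\pad_v^2f)$ has no zero, which is an open condition on a compact set. For density, consider the map
\be
(v,r)\longmapsto\big(f-v\pad_vf,\;\pad_vf\big),
\ee
whose Jacobian is $-\pad_rf\,\pad_v^2f$. By Sard's theorem it has regular values $(a_0,a_1)$ arbitrarily close to zero. The function $\tilde f=f-a_0-a_1v$ satisfies $\tilde f=\pad_v\tilde f=0$ exactly on the preimage of $(a_0,a_1)$, and there $\pad_r\tilde f\,\pad_v^2\tilde f\neq0$. The perturbation can be cut off outside the compact region. At a formation event, part (a) gives $f=\pad_vf=0$ and $\kappa\geqslant0$, so nondegeneracy forces $n=2$ and $\kappa>0$.

(c) Since $\pad_sF(q)=0$ and $\pad_s^2F(q)=2\alpha>0$, the implicit function theorem gives a smooth curve of minima $s_*(t)$. The function $\epsilon(t)\defeq F(t,s_*(t))$ obeys Eq.~\eqref{eps} on both sides of $\tf$. With $u=s-s_*(t)$, Taylor's theorem gives
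\be
F=\epsilon+\alpha u^2\big(1+\cO(|\epsilon|+|u|)\big),\qquad
\pad_sF=2\alpha u\big(1+\cO(|\epsilon|+|u|)\big). \label{morse}
\ee
For $\epsilon>0$ the ratio $|u|(\epsilon+|u|)/(\epsilon+\alpha u^2)$ is bounded near $q$. Equation~\eqref{ode} and $dr/ds=F$ thus yield
\be
\rho=-\frac{\alpha u}{4\pi\rf(\epsilon+\alpha u^2)}+\cO(1),\qquad
r-r_*=\Big(\epsilon u+\frac{\alpha u^3}3\Big)\big(1+\cO(\epsilon+|u|)\big).
\ee
Setting $u=z\sqrt{\epsilon/\alpha}$ gives Eq.~\eqref{prof}.

For small $\epsilon<0$, Eq.~\eqref{morse} has two simple zeros $u_\pm\sim\pm\sqrt{|\epsilon|/\alpha}$. Between the observer and a neighbourhood of $q$, $f$ stays positive by compactness, so the slice ends at $u_+$. That event has order one. By Eq.~\eqref{ode}, $\Upsilon^2=\pad_sF/8\pi r$ there, which is Eq.~\eqref{ups}.
\end{proof}

Shortly before formation there are thus two adjacent layers, one of positive density inside $r_*$ and one of negative density outside it. Their extreme densities grow as $(\tf-t)^{-1/2}$ and their width in $r$ shrinks as $(\tf-t)^{3/2}$. The shape does not depend on the matter. The cubic in Eq.~\eqref{prof} is the one familiar from the onset of a shock \cite{EF:09}, although here it is the chart $(t,r)$ that degenerates while the spacetime stays smooth.

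The horizon $r_+(v)$ through a nondegenerate formation event has $r_+'=0$ and $r_+''=-\pad_v^2f/\pad_rf<0$. The slices therefore first touch it at a local maximum of its radius. The scenario of Refs.~\cite{MT:21,MT:22} instead places formation at the first marginal sphere in advanced time. At that sphere $\pad_rf=0$ and $\pad_vf\leqslant0$, while the end of a slice must have $\pad_vf\geqslant0$. The two events can coincide only if $df=0$, which is a degenerate case.

For an example, take the Bardeen profile \cite{Ba:68} with a mass that rises and falls, in the manner of Hayward \cite{Ha:06}:
\be
f=1-\frac{2m(v)r^2}{(r^2+l^2)^{3/2}},\qquad h_+=0.
\ee
Let $m\geqslant0$ be smooth and positive exactly on a bounded interval. Let its only critical point there be a nondegenerate maximum $m_0$, with $3\sqrt3\,l/4<m_0<R/2$. Early slices are flat and trapped spheres exist. Outgoing rays from these spheres cannot reach the centre, where $f=1$, and they escape once $m$ vanishes. Proposition~\ref{p:vis} gives a formation event. By Theorem~\ref{t:form}(a) it lies at the maximum of $m$, on the outer of the two simple roots of $f$. It has $k=1/2$ and $\kappa>0$.

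Table~\ref{tab} collects the results.

\begin{table}[!htbp]
\centering
\footnotesize
\renewcommand{\arraystretch}{2.3}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c||c|c|c|c||c|}
\hline
Stage & $k$ & Leading term of $\rho$, $p$ and $-\phi$ & I & II & B$_1$ & B$_2$ & A fails for\\
\hline\hline
Before formation & -- & $\displaystyle-\frac1{4\pi\rf}\sqrt{\frac\alpha\epsilon}\,\frac z{1+z^2}$ & $\times$ & $\times$ & $\times$ & $\times$ & $K\neq1$\\
\hline
Formation & $1/2$ & $\displaystyle-\frac1{4\pi r_g}\Big(\frac\alpha{3x}\Big)^{1/3}$ & $\times$ & $\times$ & $\times$ & $\times$ & $K>1$\\
\hline
After formation & $0$ & $\displaystyle-\frac1{8\pi r_g}\Big(\frac\alpha{2x}\Big)^{1/2}$ & $\times$ & $\times$ & $\times$ & $\times$ & $K>1$\\
\hline\hline
Any horizon & -- & unbounded below, Eq.~\eqref{log} & $\times$ & $\times$ & $\times$ & $\times$ & $K>1$\\
\hline
\end{tabular}
\caption{Violations ($\times$) of the conditions. The first three rows follow a generic spherical \pbh. The coefficient $\alpha$ refers to the formation event in the first two rows and to the end of the slice in the third. The last row holds for every polar slice that meets a horizon, with no assumption of symmetry or genericity.}
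\label{tab}
\end{table}

\section{Conclusions}

A smooth horizon reached at finite time is never only partly exotic by Buchdahl's standard. All four of his conditions fail together, and they fail while the slices are still horizonless. The cause is the maximum principle: a positive expansion cannot drop to zero along a smooth polar slice unless the energy density is unbounded below. In spherical symmetry the generic history consists of the self-similar layer \eqref{prof}, an instant with $k=1/2$, and then the familiar $k=0$ stage.

These statements have limits. The formal $k=1$ series in the chart $(t,r)$ remain solutions with finite curvature scalars; what we have shown is that their slices do not end on a smooth black hole horizon. Horizons of infinite order obey Theorem~\ref{t:main}, but we have not classified their asymptotics. Without symmetry, polar slices are not unique. Our theorem holds for each one that meets a horizon, but we have proved that a visible trapped surface guarantees such a slice only in the spherical case.

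One difficulty attributed to \pbh{}s also disappears. Their surface gravity was thought to vanish at birth \cite{MT:22}. Generically it is positive, and formation is what the distant observer's slices record when a smooth horizon stops growing and starts to shrink.

\end{document}
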